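\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\id}{\mathit{id}}
\newcommand{\reach}{\mathit{reach}}
\newcommand{\Z}{\mathbb{Z}}

\title{When sound up-to techniques are complete abstract domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closure operator can serve as an abstract domain, where it may fail to be complete, and as an up-to technique, where it may fail to be sound. Bonchi, Ganty, Giacobazzi and Pavlovic proved that, for adjoint predicate transformers, compatibility rules out both failures.

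Compatibility is only sufficient. We replace it with a condition that is necessary and sufficient. We also prove that soundness by itself yields completeness after a single refinement of the domain, and that every domain has a largest sound and complete part.

It follows that being both sound and complete is decidable for signs, intervals and octagons over Presburger-definable systems. Completeness alone is $\Pi^0_2$-complete, already for signs.
\end{abstract}

\section{Introduction}

Abstract interpretation~\cite{CC77} verifies a system by computing a least fixed point in a restricted domain of properties. The domain is \emph{complete} when the restriction causes no false alarm. Completeness speaks about the very fixed point that one wishes not to compute, so it is normally derived from a commutation law between the abstraction and one step of the system~\cite{CC79,GRS00}. Bruni, Giacobazzi, Gori and Ranzato~\cite{BGGR21} weakened this law by asking for it only at selected inputs. Ranzato~\cite{Ran20} characterised completeness by the existence of abstract inductive invariants.

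\smallskip

Up-to techniques~\cite{Mil89,San98} shorten coinductive proofs: a candidate invariant may step into its own closure rather than into itself. The technique is \emph{sound} when nothing false can be proved in this way. Here too one normally relies on a commutation law, \emph{compatibility}~\cite{Pous07}, or shows that the technique is below the greatest compatible map, the \emph{companion}~\cite{Pous16}. Prebet~\cite{Pre21} gave a sufficient condition that reaches beyond the companion.

Bonchi, Ganty, Giacobazzi and Pavlovic~\cite{BGGP18} connected the two subjects. Let $b^*$ and $b_*$ be adjoint predicate transformers and let $a$ be a closure with $b^*a\sqsubseteq ab^*$. Their main theorem states that $a$ is a complete abstract domain for every initial condition, and a sound up-to technique for every property that it can express. Baldan, K\"onig and Padoan~\cite{BKP20} extended abstractions and up-to techniques to systems of fixed-point equations, again through commutation laws. These results derive soundness and completeness from a common cause. They leave open when the conclusion actually holds, and whether either property has any bearing on the other.

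\medskip

In this paper we answer both questions. The conclusion of the theorem of~\cite{BGGP18} holds if and only if every closed element $y$ satisfies
\[
a(y\sqcap b_*(y))=y \quad\Longrightarrow\quad y\sqsubseteq b_*(y)
\]
(Theorem~\ref{thm:exact}). We call this \emph{stability}. Moreover, no commutation law is needed to pass from soundness to completeness. If $a$ is sound, then its one-step refinement
\[
a^+(x)=a(x)\sqcap b_*a(x\sqcup b^*(x))
\]
is sound and complete, and admits exactly the same up-to proofs as $a$ (Theorem~\ref{thm:plus}). For compatible $a$ one has $a^+=a$, which gives back the theorem of~\cite{BGGP18}. Both results extend to maps without adjoints, where completeness means that true properties have proofs inside the domain.

Stability can be proved by a well-founded family of commutation laws, and for domains without infinite ascending chains such a family always exists (Theorem~\ref{thm:strata}). The properties at which a domain is sound and complete form its largest stable subdomain (Theorem~\ref{thm:core}). This gives an exact counterpart of the companion theorem of~\cite{BGGP18}.

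Finally, stability mentions no fixed point, and this makes it decidable for common numerical domains (Theorem~\ref{thm:decide}). In contrast, the classes of programs on which a nontrivial domain is complete are known not to be recursively enumerable~\cite{GLR15,CG26}. All proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries and notation}\label{sec:prelim}

We keep the notation of~\cite{BGGP18}. Throughout, $(C,\sqsubseteq)$ is a complete lattice. All maps on $C$ are monotone and are ordered pointwise. Juxtaposition denotes composition, and an element of $C$ also stands for the corresponding constant map. By the Knaster--Tarski theorem, the least fixed point $\mu b$ is the least $x$ with $b(x)\sqsubseteq x$, and the greatest fixed point $\nu b$ is the greatest $x$ with $x\sqsubseteq b(x)$.

An \emph{up-closure} is a map $a$ with $\id\sqsubseteq a=aa$. Its fixed points are called \emph{closed}, and they form the \emph{abstract domain} $\Pre(a)$. Abstract domains are exactly the subsets of $C$ closed under arbitrary meets. The up-closure \emph{generated} by $S\subseteq C$ sends $x$ to the meet of the elements of $S$ above $x$. For up-closures $a$ and $c$, we have $c\sqsubseteq a$ iff $\Pre(a)\subseteq\Pre(c)$, and we then say that $c$ \emph{refines} $a$. Above any family of maps there is a least up-closure. Its closed elements are the $x$ with $h(x)\sqsubseteq x$ for all $h$ in the family.

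A \emph{$b$-simulation} is an $x$ with $x\sqsubseteq b(x)$, and a \emph{$b$-simulation up to $a$} is an $x$ with $x\sqsubseteq ba(x)$. An up-closure $a$ is
\begin{itemize}
\item \emph{$b$-compatible} if $ab\sqsubseteq ba$;
\item \emph{$b$-sound} if $\nu(ba)\sqsubseteq\nu b$;
\item \emph{$b$-complete} if $a(\mu b)=\mu(ab)$;
\item \emph{$(b,f)$-complete}, for $f\in\Pre(a)$, if $\mu(ab)\sqsubseteq f$ is equivalent to $\mu b\sqsubseteq f$.
\end{itemize}

A map $b^*$ is \emph{left adjoint} to $b_*$ when $b^*(x)\sqsubseteq y$ iff $x\sqsubseteq b_*(y)$. Left adjoints are the maps that preserve all joins, and right adjoints those that preserve all meets. For an adjoint pair and an up-closure $a$, one has~\cite{GRS00,BGGP18}
\begin{equation}\label{eq:law}
b^*a\sqsubseteq ab^* \qquad\text{iff}\qquad ab_*\sqsubseteq b_*a .
\end{equation}

\section{Coinduction up-to and Abstract Interpretation}\label{sec:setting}

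Our starting point is the following result.

\begin{theorem}[\cite{BGGP18}, Theorem 6.4]\label{thm:old}
Let $b^*$ be left adjoint to $b_*$ and let $a$ be an up-closure satisfying the inequations in~\eqref{eq:law}. Then $a$ is $(i\sqcup b^*)$-complete for all $i\in C$ and $(b_*\sqcap f)$-sound for all $f\in\Pre(a)$.
\end{theorem}

The same paper has a local version~\cite[Section~9]{BGGP18}. The \emph{$f$-companion} is the greatest map $c$ with $cb_*\sqsubseteq b_*c$ and $c(f)\sqsubseteq f$. It is an up-closure, and every up-closure below it is $(i\sqcup b^*,f)$-complete for all $i$. We begin with a program that escapes both results.

\subsection{A toy program analysis}\label{sec:toy}

The loop below rounds an integer up to a multiple of $8$. Here $\mathit{low}(n)$ is the largest power of two dividing $n$.
\[
\texttt{while } x \bmod 8\neq 0 \texttt{ do } x:=x+\mathit{low}(x)
\]
Let $C$ be the powerset of $\Z$, let $b^*(P)=\{n+\mathit{low}(n)\mid n\in P,\ 8\nmid n\}$, and let $a(P)$ be the least interval containing $P$. For $P=\{3,5\}$ we find $ab^*(P)=[4,6]$ and $ab^*a(P)=[4,8]$. Thus the law in~\eqref{eq:law} fails, and so does its restriction to the input $P$, as used in~\cite{BGGR21}.

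Companions do not help either. Take $f=[0,15]$ and $b=b_*\sqcap f$. Any map $c$ with $cb\sqsubseteq bc$, the $f$-companion included, satisfies $c(bb(\top))\sqsubseteq bb(\top)$. Since
\[
bb(\top)=f\cap b_*(f)=[0,11]\cup\{13\}
\]
is not an interval, $a$ is below no such $c$. Yet the whole conclusion of Theorem~\ref{thm:old} holds for this program, as we will see in Example~\ref{ex:toy}.

\subsection{Uniform soundness and completeness}

From now on we work under the following hypotheses.

\begin{assumption}
We are given a complete lattice $C$, a monotone map $b_*\colon C\to C$ and an up-closure $a\colon C\to C$. We speak of the \emph{adjoint case} when, in addition, $b_*$ has a left adjoint $b^*$.
\end{assumption}

``Simulation'' will mean $b_*$-simulation. In the adjoint case, $x$ is a simulation iff $b^*(x)\sqsubseteq x$, and a simulation up to $a$ iff $b^*(x)\sqsubseteq a(x)$. We write
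\[
w(y)=y\sqcap b_*(y) \qquad\text{and}\qquad G(f)=\nu(b_*\sqcap f).
\]
So $G(f)$ is the greatest simulation below $f$, and $G(f)\sqsubseteq w(f)\sqsubseteq f$.

\begin{definition}
Let $f\in\Pre(a)$. We say that $a$ is \emph{sound at $f$} if it is $(b_*\sqcap f)$-sound, that is, if every simulation up to $a$ below $f$ is below $G(f)$. It is \emph{complete at $f$} if $G(f)\in\Pre(a)$. It is \emph{uniformly} sound, or complete, if it is so at every $f\in\Pre(a)$.
\end{definition}

This form of completeness makes sense without adjoints. With adjoints it is the usual one, by the next lemma, which is a variant of the abstract inductive invariant principle of~\cite{Ran20}.

\begin{lemma}\label{lem:complete}
\leavevmode
\begin{enumerate}
\item $a$ is uniformly complete iff it maps simulations to simulations.
\item In the adjoint case, $a$ is uniformly complete iff it is $(i\sqcup b^*)$-complete for all $i\in C$.
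\item In the adjoint case, $a$ is complete at $f$ iff it is $(i\sqcup b^*,f)$-complete for all $i\in C$.
\end{enumerate}
\end{lemma}

The conclusion of Theorem~\ref{thm:old} therefore says precisely that $a$ is uniformly sound and uniformly complete.

\section{Relating soundness and completeness}\label{sec:main}

\subsection{The exact condition}

Simulations up to $a$ are arbitrary elements of $C$, but their closures can be recognised inside the abstract domain.

\begin{definition}
An element $y$ is \emph{tight} if $aw(y)=y$. The up-closure $a$ is \emph{stable} if every tight element is a simulation.
\end{definition}

\begin{lemma}\label{lem:tight}
If $x$ is a simulation up to $a$, then $x\sqsubseteq wa(x)$ and $a(x)$ is tight. If $y$ is tight, then $w(y)$ is a simulation up to $a$ whose closure is $y$.
\end{lemma}

\begin{theorem}\label{thm:exact}
The following are equivalent:
\begin{enumerate}
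\item $a$ is uniformly sound and uniformly complete;
\item $a$ is stable;
\item $a(x)$ is a simulation whenever $x$ is a simulation up to $a$;
\item $a$ is $b'$-compatible for some map $b'$ that has the same simulations, and the same simulations up to $a$, as $b_*$.
\end{enumerate}
In the adjoint case, $b'$ can be chosen to be a right adjoint.
\end{theorem}

\begin{remark}
Point 3 is familiar as a step in soundness proofs. In the terminology of Pous~\cite{Pous07} (see also~\cite{Pre21}), it says that $a$ is sound \emph{via} $a$. A similar step underlies the iteration rule of~\cite{BGGR21}. The theorem shows that this step is forced, so no weaker hypothesis can give the conclusion of Theorem~\ref{thm:old}.
\end{remark}

\subsection{Completeness from soundness alone}

A sound technique need not be a complete domain~\cite[Section~7.1]{BGGP18}. We now show that it is never more than one refinement away from being one.

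\begin{definition}
The \emph{one-step refinement} $a^+$ is the up-closure generated by the elements $y$ and $w(y)$, for $y\in\Pre(a)$.
\end{definition}

Refining a domain with weakest preconditions is a classical idea. The complete shell of~\cite{GRS00} repeats such a step until nothing changes, and the algorithm of~\cite{CGR07} adds elements of the form $w(y)$ one at a time.

\begin{lemma}\label{lem:plus}
If $x$ is a simulation up to $a$, then $a^+(x)=wa(x)$. In the adjoint case, $a^+(x)=a(x)\sqcap b_*a(x\sqcup b^*(x))$ for all $x\in C$.
\end{lemma}

\begin{theorem}\label{thm:plus}
If $a$ is sound at $f$, then $a^+$ is sound and complete at $f$. Moreover, the following are equivalent:
\begin{enumerate}
\item $a$ is uniformly sound;
\item $w(y)$ is a simulation for every tight $y$;
\item the simulations up to $a$ and up to $a^+$ coincide, and $a^+$ is uniformly sound and uniformly complete;
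\item every simulation up to $a$ is a simulation up to $a^+$.
\end{enumerate}
\end{theorem}

If $a$ is $b_*$-compatible, then $w$ preserves closed elements and so $a^+=a$. Point 4 is then trivial, and point 3 is Theorem~\ref{thm:old}. In general $a^+$ may add more elements than necessary, and there is a best choice among them.

\begin{corollary}\label{cor:shell}
Let $a$ be uniformly sound, and let $c$ be generated by the elements $y$ and $G(y)$, for $y\in\Pre(a)$. Then $a^+\sqsubseteq c\sqsubseteq a$, the up-closure $c$ is stable, and every uniformly complete refinement of $a$ refines $c$.
\end{corollary}

\section{Proving stability}\label{sec:strata}

In this section we are in the adjoint case. Commutation laws are convenient to check, so we would like to prove stability with them. The idea is to use several laws in order. Once a map has been dealt with, later laws may apply it any number of times.

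\begin{definition}
Let $(c_j)_{j\in J}$ be a family of maps on $C$, and let $\prec$ be a well-founded relation on $J$. Let $a_j$ be the least up-closure above $a$ and all $c_k$ with $k\prec j$. Let $a_J$ be the least up-closure above $a$ and all $c_j$. The family is a \emph{stratification} if
\[
c_ja\sqsubseteq a_j(\id\sqcup b^*)\ \text{ for all } j\in J, \qquad\text{and}\qquad b^*\sqsubseteq a_J .
\]
\end{definition}

Under the hypothesis of Theorem~\ref{thm:old}, the single map $b^*$ is a stratification. The closest earlier idea is Prebet's criterion for bisimulation~\cite{Pre21}, which has two levels and bounded lookahead. Well-founded labels are also at the heart of van Oostrom's decreasing diagrams~\cite{vO94}.

\begin{theorem}\label{thm:strata}
If a stratification exists, then $a$ is stable. The converse holds whenever $\Pre(a)$ has no infinite strictly ascending chain.
\end{theorem}

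The converse covers finite domains, equivalence relations on a finite set, and affine subspaces in finite dimension.

\begin{example}\label{ex:toy}
For the program of Section~\ref{sec:toy}, take $0\prec 1$ with
\[
c_0(P)=\{n+1\mid n\in P,\ 8\nmid n\}\qquad\text{and}\qquad c_1=b^* .
\]
Let $n\in a(P)$ with $8\nmid n$. If $P$ has an element greater than $n$, then $n+1\in a(P)$. Otherwise $n\in P$, and $n<n+1\leq n+\mathit{low}(n)$. Hence $c_0a\sqsubseteq a(\id\sqcup b^*)$.

For $8\nmid n$, no multiple of $8$ lies in $[n,n+\mathit{low}(n)-1]$. So each step of $b^*$ is a sequence of steps of $c_0$, and $c_1a\sqsubseteq a_1$. Finally $b^*=c_1\sqsubseteq a_J$. Intervals are therefore uniformly sound and uniformly complete for this program.
\end{example}

\section{Intermezzo}\label{sec:intermezzo}

We pause to check that Theorem~\ref{thm:plus} is sharp, and to identify what compatibility adds to stability.

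\subsection{Two counterexamples}

The refinement step cannot be dropped.

\begin{example}
Take the states $0,1,2$, the single transition $1\to 2$, and the closed sets $\{0,1\}$ and $\{0,1,2\}$. Their images under $w$ are $\{0\}$ and $\{0,1,2\}$. Both are simulations, so $a$ is uniformly sound. But $G(\{0,1\})=\{0\}$ is not closed.
\end{example}

In the opposite direction, from completeness to soundness, no finite number of steps is enough. The domain of \emph{signs} consists of the eight unions of $(-\infty,-1]$, $\{0\}$ and $[1,\infty)$. We write $s$ for its up-closure.

\begin{example}\label{ex:signs}
Let $b^*(P)=\{n-1\mid n\in P,\ n>0\}$, the running example of~\cite{BGGP18}. If a simulation $P$ contains a positive number, then it contains $0$, so $b^*s(P)\subseteq[0,\infty)\subseteq s(P)$. Otherwise $b^*s(P)=\emptyset$. Thus $s$ is uniformly complete.

Now let $c$ be any refinement of $s$ with finitely many closed sets, such as $s^+$ or $s^{++}$. The sets $c([n,\infty))$ decrease with $n$, so $c([n,\infty))=c([n+1,\infty))$ for some $n\geq 1$. Then $[n+1,\infty)$ is a simulation up to $c$ below $f=[1,\infty)$, whereas $G(f)=\emptyset$. Hence $c$ is not sound at $f$.
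\end{example}

\subsection{Compatibility and control flow}

Consider the adjoint case. A \emph{flowchart} $F$ is a finite directed graph, with vertex set $V$, whose edges are labelled by $b^*$ or $\id$. It induces a left adjoint $F^*$ on $C^V$: the component $F^*(x)_v$ is the join of $h(x_u)$ over all edges $u\xrightarrow{h}v$. We let $a$ act on $C^V$ componentwise.

Once control flow may vary, soundness and completeness become equivalent, and each of them forces compatibility.

\begin{proposition}\label{prop:flow}
The following are equivalent:
\begin{enumerate}
\item $a$ is $b_*$-compatible;
\item $a$ is uniformly sound for every flowchart;
\item $a$ is uniformly complete for every flowchart.
\end{enumerate}
\end{proposition}

\section{Local soundness and completeness}\label{sec:local}

A domain that is not stable may still work for the property at hand. To test this, for $f\in\Pre(a)$ we use
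\[
T(f)=\nu\bigl(a(b_*\sqcap f)\bigr),
\]
the abstract backward analysis found in~\cite{Cou00,CGR07}.

\begin{proposition}\label{prop:test}
$T(f)$ is the greatest tight element below $f$. Moreover:
\begin{enumerate}
\item $a$ is sound at $f$ iff $wT(f)$ is a simulation, and in this case $G(f)=wT(f)$;
\item $a$ is sound and complete at $f$ iff $T(f)$ is a simulation.
\end{enumerate}
\end{proposition}

Discarding the properties that fail this test makes the domain coarser, so one might expect new failures to appear. They do not. In the terminology of~\cite{GRS00}, what remains is the \emph{core} of the domain with respect to stability.

\begin{theorem}\label{thm:core}
In the adjoint case, let $K$ be the set of all $f\in\Pre(a)$ at which $a$ is sound and complete. Then $K$ is an abstract domain, its up-closure is stable, and $\Pre(c)\subseteq K$ for every stable up-closure $c\sqsupseteq a$.
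\end{theorem}

\begin{corollary}\label{cor:local}
In the adjoint case:
\begin{enumerate}
\item $a$ is sound and complete at $f$ iff $a\sqsubseteq c$ for some stable up-closure $c$ with $c(f)=f$;
\item if $a$ is generated by $n$ given elements, then its stability can be decided with $O(n^2)$ evaluations of $a$, $b_*$, $\sqcap$ and $\sqsubseteq$.
\end{enumerate}
\end{corollary}

The $f$-companion is one admissible $c$ in point 1, which yields the local theorem of~\cite{BGGP18}. Section~\ref{sec:toy} and Example~\ref{ex:toy} show that the extension is strict. In point 2, note that the domain may have $2^n$ elements.

Stability has a cost: unlike compatible techniques, stable ones cannot always be combined.

\begin{example}\label{ex:join}
Take the states $S=\{0,1,2,3\}$, the transitions $3\to2$, $2\to0$ and $1\to0$, and $f=\{1,2,3\}$. Then $w(f)=\{3\}$ and $w(\{3\})=w(\{1,3\})=\emptyset$. The domains $\{S,f,\{3\},\emptyset\}$ and $\{S,f,\{1,3\},\emptyset\}$ are stable, because their only tight elements are $S$ and $\emptyset$. In their intersection $\{S,f,\emptyset\}$, the element $f$ is tight and $w(f)$ is not a simulation. So the intersection is unsound, and it has no coarsest stable refinement.
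\end{example}

\section{Deciding soundness and completeness}\label{sec:decide}

\subsection{Numerical domains}

Let $M$ be a structure with a decidable first-order theory, such as $(\Z,+,<,0,1)$ or the ordered field of reals. Let $C$ be the powerset of $M^d$.

We call $b_*$ \emph{definable} if $b_*(P)=\{m\mid\beta(m,P)\}$ for a first-order formula $\beta$ in which the extra predicate $P$ occurs only positively. This covers the weakest precondition of a definable transition relation, as well as its bisimulation game. We call $a$ \emph{definable} if there is a formula $\delta$ such that the closed sets are exactly the sets $D_v=\{m\mid\delta(m,v)\}$, for $v\in M^k$. Signs, intervals, octagons and polyhedra with a fixed rational template are definable, with extra parameters to mark infinite bounds. So are affine subspaces over the reals.

Quantifying over the parameters of a domain is a known way to compute abstract invariants~\cite{Mon10}. Soundness and completeness, however, refer to the concrete fixed point $G(f)$, which need not be computable. Sections~\ref{sec:main} and~\ref{sec:local} remove that reference.

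\begin{theorem}\label{thm:decide}
Given formulas defining $b_*$, $a$ and a closed set $f$, each of the following is decidable:
\begin{enumerate}
\item $a$ is sound at $f$;
\item $a$ is sound and complete at $f$;
\item $a$ is uniformly sound;
\item $a$ is uniformly sound and uniformly complete.
\end{enumerate}
When 1 holds, a formula for $G(f)$ can be computed. In the adjoint case, a formula defining the domain $K$ of Theorem~\ref{thm:core} can be computed.
\end{theorem}

Completeness alone cannot be added to this list. The next result is in the spirit of~\cite{GLR15,CG26}, which concern the input-output semantics of whole programs. Here a single loop with a definable body is enough.

\begin{theorem}\label{thm:pi2}
Given a Presburger-definable transition relation on $\Z$, it is $\Pi^0_2$-complete to decide whether the domain of signs is uniformly complete.
\end{theorem}

Hence no computable translation turns questions of uniform completeness into equivalent questions of soundness for definable systems and domains.

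\subsection{The equivalence closure}

For finite systems, the comparison can go the other way. Let $X$ be a finite set, let $C$ be the lattice of relations on $X$, and let $e$ be the equivalence closure. For the transformers of deterministic automata, $e$ is compatible~\cite{BGGP18}. We consider an arbitrary left adjoint $b^*$, given by its values on singletons.

\begin{theorem}\label{thm:conp}
Uniform completeness of $e$ is decidable in polynomial time. Uniform soundness and stability of $e$ are coNP-complete, even on uniformly complete instances.
\end{theorem}

\section{Conclusion}

A closure is a sound up-to technique for all its properties, and a complete abstract domain for all initial conditions, exactly when it is stable (Theorem~\ref{thm:exact}). Compatibility is the stronger requirement that this remain true under any control flow (Proposition~\ref{prop:flow}). The two halves of stability are not symmetric. Soundness gives completeness after one refinement (Theorem~\ref{thm:plus}), while a complete domain may stay unsound after any finite number of them (Example~\ref{ex:signs}).

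We have not treated systems that mix least and greatest fixed points, as in~\cite{BKP20}. We also leave open whether the chain condition in Theorem~\ref{thm:strata} can be removed.

\begin{thebibliography}{99}

\bibitem{BKP20} P.~Baldan, B.~K\"onig and T.~Padoan. Abstraction, up-to techniques and games for systems of fixpoint equations. In \emph{CONCUR}, 2020. arXiv:2003.08877.

\bibitem{BGGP18} F.~Bonchi, P.~Ganty, R.~Giacobazzi and D.~Pavlovic. Sound up-to techniques and complete abstract domains. In \emph{LICS}, 175--184, 2018. arXiv:1804.10507.

\bibitem{BGGR21} R.~Bruni, R.~Giacobazzi, R.~Gori and F.~Ranzato. A logic for locally complete abstract interpretations. In \emph{LICS}, 2021.

\bibitem{CG26} N.~Carpenter and R.~Giacobazzi. Elusive but coverable: the recursion-theoretic structure of complete abstract interpretations. arXiv:2607.09128, 2026.

\bibitem{Cou00} P.~Cousot. Partial completeness of abstract fixpoint checking. In \emph{SARA}, 1--25, 2000.

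\bibitem{CC77} P.~Cousot and R.~Cousot. Abstract interpretation: a unified lattice model for static analysis of programs by construction or approximation of fixpoints. In \emph{POPL}, 238--252, 1977.

\bibitem{CC79} P.~Cousot and R.~Cousot. Systematic design of program analysis frameworks. In \emph{POPL}, 269--282, 1979.

\bibitem{CGR07} P.~Cousot, P.~Ganty and J.-F.~Raskin. Fixpoint-guided abstraction refinements. In \emph{SAS}, LNCS 4634, 333--348, 2007.

\bibitem{EGH09} J.~Endrullis, C.~Grabmayer and D.~Hendriks. Complexity of Fractran and productivity. In \emph{CADE}, 2009. arXiv:0903.4366.

\bibitem{GLR15} R.~Giacobazzi, F.~Logozzo and F.~Ranzato. Analyzing program analyses. In \emph{POPL}, 261--273, 2015.

\bibitem{GRS00} R.~Giacobazzi, F.~Ranzato and F.~Scozzari. Making abstract interpretations complete. \emph{J. ACM} 47(2), 361--416, 2000.

\bibitem{Mil89} R.~Milner. \emph{Communication and Concurrency}. Prentice Hall, 1989.

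\bibitem{Mon10} D.~Monniaux. Automatic modular abstractions for template numerical constraints. \emph{Logical Methods in Computer Science} 6(3), 2010.

\bibitem{vO94} V.~van Oostrom. Confluence by decreasing diagrams. \emph{Theoretical Computer Science} 126(2), 259--280, 1994.

\bibitem{Pous07} D.~Pous. Complete lattices and up-to techniques. In \emph{APLAS}, LNCS 4807, 351--366, 2007.

\bibitem{Pous16} D.~Pous. Coinduction all the way up. In \emph{LICS}, 307--316, 2016.

\bibitem{Pre21} E.~Prebet. On up-to context techniques in the $\pi$-calculus. arXiv:2112.08765, 2021.

\bibitem{Ran20} F.~Ranzato. Decidability and synthesis of abstract inductive invariants. In \emph{CONCUR}, 2020. arXiv:2004.03170.

\bibitem{San98} D.~Sangiorgi. On the bisimulation proof method. \emph{Mathematical Structures in Computer Science} 8, 447--479, 1998.

\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

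\subsection{Proofs of Section~\ref{sec:setting}}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
(1) Suppose that $a$ preserves simulations and let $f$ be closed. Then $aG(f)$ is a simulation below $f$, so $aG(f)\sqsubseteq G(f)$. Conversely, let $a$ be uniformly complete and let $x$ be a simulation. Then $x\sqsubseteq Ga(x)$, and $Ga(x)$ is closed. Hence $a(x)\sqsubseteq Ga(x)\sqsubseteq a(x)$, so $a(x)$ is a simulation.

For the other points, observe that $\mu(i\sqcup b^*)$ is the least simulation above $i$. In particular,
\begin{equation}\label{eq:adj}
\mu(i\sqcup b^*)\sqsubseteq f\quad\text{iff}\quad i\sqsubseteq G(f).
\end{equation}
Likewise, $m_i=\mu(a(i\sqcup b^*))$ is the least closed simulation above $i$. Indeed, $m_i=a(i\sqcup b^*(m_i))$ is a closed simulation above $i$, and any such element $y$ satisfies $a(i\sqcup b^*(y))\sqsubseteq y$.

(2) If $a$ preserves simulations, then $a(\mu(i\sqcup b^*))$ is a closed simulation above $i$, and it is below every other one. So it equals $m_i$. Conversely, if $x$ is a simulation, then completeness for $i=x$ gives $a(x)=m_x$, which is a simulation. Conclude by (1).

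(3) We always have $\mu(i\sqcup b^*)\sqsubseteq m_i$. If $G(f)$ is closed and $\mu(i\sqcup b^*)\sqsubseteq f$, then $i\sqsubseteq G(f)$, so $m_i\sqsubseteq G(f)\sqsubseteq f$. Conversely, take $i=G(f)$. By~\eqref{eq:adj} and $(i\sqcup b^*,f)$-completeness, $m_i\sqsubseteq f$. Thus $m_i$ is a simulation between $G(f)$ and $f$, so $G(f)=m_i$ is closed.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
If $x\sqsubseteq b_*a(x)$, then $x\sqsubseteq wa(x)\sqsubseteq a(x)$. Applying $a$ gives $awa(x)=a(x)$. If $aw(y)=y$, then $w(y)\sqsubseteq b_*(y)=b_*aw(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
($2\Leftrightarrow3$) By Lemma~\ref{lem:tight}, the tight elements are exactly the closures of the simulations up to $a$.

($3\Rightarrow1$) Let $x$ be a simulation up to $a$ below a closed $f$. Then $a(x)$ is a simulation below $f$, so $x\sqsubseteq G(f)$. Every simulation is also a simulation up to $a$. Hence $a$ preserves simulations, and Lemma~\ref{lem:complete}.1 applies.

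($1\Rightarrow4$) Take $b'=G$. We have $x\sqsubseteq G(x)$ iff $x$ is a simulation. If $x\sqsubseteq Ga(x)$, then $x\sqsubseteq b_*a(x)$, because $G\sqsubseteq w\sqsubseteq b_*$. The converse implication is soundness at $a(x)$. Finally, $G(x)\sqsubseteq Ga(x)$, and $Ga(x)$ is closed by completeness, so $aG\sqsubseteq Ga$. In the adjoint case, $G$ is a right adjoint by~\eqref{eq:adj}.

($4\Rightarrow3$) If $x$ is a simulation up to $a$, then $x\sqsubseteq b'a(x)$. Therefore $a(x)\sqsubseteq ab'a(x)\sqsubseteq b'a(x)$. So $a(x)$ is a $b'$-simulation, and hence a simulation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plus}]
Let $y$ be closed. If $x\sqsubseteq y$ or $x\sqsubseteq w(y)$, then $a(x)\sqsubseteq y$, so $wa(x)\sqsubseteq w(y)\sqsubseteq y$. Thus every generator of $a^+$ above $x$ is above $wa(x)$. If $x$ is a simulation up to $a$, then $wa(x)$ is itself a generator above $x$, by Lemma~\ref{lem:tight}. This proves the first claim.

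In the adjoint case, $x\sqsubseteq w(y)$ iff $x\sqcup b^*(x)\sqsubseteq y$. The least closed $y$ with this property is $y_0=a(x\sqcup b^*(x))$. Hence $a^+(x)=a(x)\sqcap w(y_0)$, and this equals $a(x)\sqcap b_*(y_0)$ because $a(x)\sqsubseteq y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Since $a^+\sqsubseteq a$, every simulation up to $a^+$ is a simulation up to $a$.

Let $a$ be sound at $f$. Then $a^+$ is sound at $f$ as well. Put $x=G(f)$. Soundness gives $\nu((b_*\sqcap f)a)\sqsubseteq x$, and $\id\sqsubseteq a$ gives the reverse inequality. Thus $x$ is a fixed point of $(b_*\sqcap f)a$, that is, $x=b_*a(x)\sqcap f$. From $x\sqsubseteq a(x)\sqsubseteq f$ we obtain
\[
x=x\sqcap a(x)=b_*a(x)\sqcap a(x)=wa(x).
\]
So $G(f)\in\Pre(a^+)$, and $a^+$ is complete at $f$.

($1\Rightarrow2$) If $y$ is tight, then $y$ is closed and $w(y)$ is a simulation up to $a$ below $y$. Hence $w(y)\sqsubseteq G(y)\sqsubseteq w(y)$.

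($2\Rightarrow3$) Let $x$ be a simulation up to $a$. By Lemmas~\ref{lem:tight} and~\ref{lem:plus}, $a(x)$ is tight and $a^+(x)=wa(x)$. So $a^+(x)$ is a simulation, and $x\sqsubseteq a^+(x)\sqsubseteq b_*a^+(x)$. This shows that the two kinds of simulations up-to coincide, and that $a^+$ satisfies point 3 of Theorem~\ref{thm:exact}.

($3\Rightarrow4$) Immediate.

($4\Rightarrow1$) Let $x$ be a simulation up to $a$ below a closed $f$, and put $z=wa(x)$. By Lemma~\ref{lem:tight}, $x\sqsubseteq z\sqsubseteq f$, and $z$ is a simulation up to $a$ with $a(z)=a(x)$. Lemma~\ref{lem:plus} gives $a^+(z)=wa(z)=z$. By point 4, $z\sqsubseteq b_*a^+(z)=b_*(z)$. Hence $x\sqsubseteq z\sqsubseteq G(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shell}]
By Theorem~\ref{thm:plus}, all generators of $c$ belong to $\Pre(a^+)$. So $a^+\sqsubseteq c\sqsubseteq a$. Let $x$ be a simulation up to $c$, and hence up to $a$. Soundness gives $x\sqsubseteq Ga(x)$, and $Ga(x)\in\Pre(c)$. Therefore
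\[
wa(x)=a^+(x)\sqsubseteq c(x)\sqsubseteq Ga(x)\sqsubseteq wa(x).
\]
Thus $c(x)=Ga(x)$ is a simulation, and $c$ is stable by Theorem~\ref{thm:exact}. The domain of a uniformly complete refinement of $a$ contains all generators of $c$, by definition.
\end{proof}

\subsection{Proofs of Section~\ref{sec:strata}}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
We use point 3 of Theorem~\ref{thm:exact} in both directions.

Take a stratification, let $b^*(x)\sqsubseteq a(x)$, and put $y=a(x)$. We prove $c_j(y)\sqsubseteq y$ by well-founded induction on $j$. If this holds for all $k\prec j$, then $a_j(y)=y$, and so
\[
c_j(y)=c_ja(x)\sqsubseteq a_j(x\sqcup b^*(x))\sqsubseteq a_j(y)=y .
\]
It follows that $a_J(y)=y$, whence $b^*(y)\sqsubseteq y$.

Conversely, let $a$ be stable and assume the chain condition. Take $J=\Pre(a)$, with $y'\prec y$ iff $y'$ is strictly above $y$. This relation is well founded. Define $c_y(z)=b^*(y)$ if $y\sqsubseteq z$, and $c_y(z)=\bot$ otherwise. For every $x$,
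\[
b^*(x)\sqsubseteq b^*a(x)=c_{a(x)}(a_J(x))\sqsubseteq a_J(x).
\]
It remains to prove $c_ya(x)\sqsubseteq z$, where $z=a_y(x\sqcup b^*(x))$. We may assume $y\sqsubseteq a(x)$, so the goal is $b^*(y)\sqsubseteq z$. Put $y'=a(x\sqcup b^*(x))$. Then $y\sqsubseteq a(x)\sqsubseteq y'\sqsubseteq z$.
\begin{itemize}
\item If $y'=y$, then $b^*(x)\sqsubseteq a(x)=y$. Stability gives $b^*(y)\sqsubseteq y\sqsubseteq z$.
\item Otherwise $y'\prec y$, so $c_{y'}(z)\sqsubseteq z$. Then $b^*(y)\sqsubseteq b^*(y')=c_{y'}(z)\sqsubseteq z$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of Section~\ref{sec:intermezzo}}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
By~\eqref{eq:law}, point 1 means $b^*a\sqsubseteq ab^*$.

($1\Rightarrow2,3$) For each edge $u\xrightarrow{h}v$ we have $ha(x_u)\sqsubseteq ah(x_u)\sqsubseteq a(F^*(x)_v)$. Hence $F^*a\sqsubseteq aF^*$, and Theorem~\ref{thm:old} applies.

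($2\Rightarrow1$) Take the flowchart $0\xrightarrow{\id}1\xrightarrow{b^*}2$. For $x\in C$, put $z=(a(x),x,b^*(x))$. Then
\[
F^*(z)=(\bot,a(x),b^*(x))\sqsubseteq(a(x),a(x),ab^*(x))=a(z).
\]
By soundness at $a(z)$, some simulation lies between $z$ and $a(z)$. Hence $F^*F^*(z)\sqsubseteq a(z)$. The last component of this inequality is $b^*a(x)\sqsubseteq ab^*(x)$.

($3\Rightarrow1$) Take the flowchart $1\xrightarrow{b^*}2$. The pair $(x,b^*(x))$ is a simulation. By Lemma~\ref{lem:complete}.1, so is $(a(x),ab^*(x))$. This says that $b^*a(x)\sqsubseteq ab^*(x)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:local}}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Put $y=T(f)$, so that $y=a(b_*(y)\sqcap f)$. Then $b_*(y)\sqcap f\sqsubseteq y\sqsubseteq f$. Hence $b_*(y)\sqcap f=w(y)$, and $y$ is tight. If $z\sqsubseteq f$ is tight, then $z=aw(z)\sqsubseteq a(b_*(z)\sqcap f)$, so $z\sqsubseteq y$.

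(1) By Lemma~\ref{lem:tight}, $w(y)$ is a simulation up to $a$ below $f$, and any other one, say $x$, satisfies $x\sqsubseteq wa(x)\sqsubseteq w(y)$. In particular $G(f)\sqsubseteq w(y)$. So $a$ is sound at $f$ iff $w(y)=G(f)$, which holds iff $w(y)$ is a simulation.

(2) If $a$ is sound and complete at $f$, then $y=aw(y)=aG(f)=G(f)$ is a simulation. If $y$ is a simulation, then $w(y)=y$. By (1), $a$ is sound at $f$ and $G(f)=y$, which is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We first claim that a closed $f$ belongs to $K$ iff
\begin{equation}\label{eq:K}
\text{every simulation up to $a$ below $f$ lies below a closed simulation below $f$.}
\end{equation}
If $f\in K$, then $G(f)$ is the required closed simulation. Conversely, \eqref{eq:K} implies soundness at $f$. Applied to $G(f)$, it shows that $G(f)$ is closed.

Since $b_*$ preserves meets, any meet of closed simulations is a closed simulation. This includes the empty meet $\top$. So~\eqref{eq:K} is preserved by arbitrary meets, and $K$ is an abstract domain. Let $k$ be its up-closure.

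Next, $aw(f)\in K$ for every $f\in K$. Indeed, $G(f)\sqsubseteq aw(f)\sqsubseteq f$, so the closed simulation $G(f)$ witnesses~\eqref{eq:K} for $aw(f)$ too.

Now let $f$ be tight for $k$, that is, $f=kw(f)$. Then $f\in K$, and $aw(f)$ is an element of $K$ above $w(f)$. Hence $f=kw(f)\sqsubseteq aw(f)\sqsubseteq f$. Thus $f$ is tight for $a$, and $T(f)=f$. By Proposition~\ref{prop:test}.2, $f$ is a simulation. This proves that $k$ is stable.

Finally, let $c\sqsupseteq a$ be stable and let $f\in\Pre(c)$. A simulation up to $a$ below $f$, say $x$, is also a simulation up to $c$. So $c(x)$ is a simulation between $x$ and $f$, and it belongs to $\Pre(c)\subseteq\Pre(a)$. By~\eqref{eq:K}, $f\in K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
(1) If $f\in K$, take for $c$ the up-closure of $K$. The converse is the last claim of Theorem~\ref{thm:core}.

(2) By Theorems~\ref{thm:exact} and~\ref{thm:core}, $a$ is stable iff each generator $f$ belongs to $K$. Compute $y_0=f$ and $y_{j+1}=aw(y_j)$. This is a descending sequence of closed elements, and by induction each of them is above $T(f)$. A closed element is determined by the set of generators above it, so the sequence strictly decreases at most $n$ times. It stops at a tight element, which must be $T(f)$. It remains to test $T(f)\sqsubseteq b_*T(f)$.
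\end{proof}

\subsection{Proofs of Section~\ref{sec:decide}}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Suppose that $P$ is defined by a formula, possibly with free parameters. Substitution in $\beta$ gives formulas for $b_*(P)$ and $w(P)$. We also get one for $a(P)$, since
\[
m\in a(P)\quad\text{iff}\quad\forall v\,(P\subseteq D_v\rightarrow m\in D_v).
\]
So the statement $aw(D_v)=D_v$ is a first-order formula $\tau(v)$, and ``$P$ is a simulation'' is first-order as well. By Proposition~\ref{prop:test},
\[
m\in T(f)\quad\text{iff}\quad\exists v\,(\tau(v)\wedge D_v\subseteq f\wedge m\in D_v).
\]
By the same proposition, points 1 and 2 say that $wT(f)$ and $T(f)$, respectively, are simulations. When point 1 holds, $G(f)=wT(f)$. By Theorems~\ref{thm:plus} and~\ref{thm:exact}, points 3 and 4 say, respectively,
\[
\forall v\,\bigl(\tau(v)\rightarrow w(D_v)\subseteq b_*w(D_v)\bigr)
\qquad\text{and}\qquad
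\forall v\,\bigl(\tau(v)\rightarrow D_v\subseteq b_*(D_v)\bigr).
\]
All four are computable sentences in the language of $M$.

Finally, let $\kappa(v)$ say that $T(D_v)$ is a simulation. In the adjoint case $M^d\in K$, so the formula $\kappa(v)\rightarrow\delta(m,v)$ defines the domain $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi2}]
For each of the eight closed sets $f$, let $I(f)$ be the union of the closed simulations contained in $f$. This set is closed, computable, and contained in $G(f)$. So $G(f)$ is closed iff $G(f)\subseteq I(f)$. The latter says that from every integer outside $I(f)$, some finite path, possibly empty, leads outside $f$. This is a $\Pi^0_2$ statement.

For hardness, a \emph{Fractran program} is a finite list of positive rationals. From a positive integer $n$ it moves to $nr$, where $r$ is the first member of the list for which $nr$ is an integer. It halts if there is no such member. Deciding whether a Fractran program halts from every positive integer is $\Pi^0_2$-complete~\cite[Section~2]{EGH09}.

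A list containing an integer never halts, and we replace it with $(3/2,2/3)$, which loops from $2$. We may thus assume that the program halts at once on $1$. For $n>0$, let $g(n)$ be the successor of $n$ if there is one, and $0$ otherwise. The graph of $g$ is effectively Presburger-definable. Put $b^*(P)=\{g(n)\mid n\in P,\ n>0\}$.

If the program always halts, then every simulation containing a positive number contains $0$. As in Example~\ref{ex:signs}, $s$ is uniformly complete. Otherwise, the numbers on an infinite run form a simulation $P$ with $s(P)=[1,\infty)$. Since $g(1)=0$, the set $s(P)$ is not a simulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conp}]
Write $\reach(R)=\mu(R\sqcup b^*)$. This is computable in polynomial time, and $R\subseteq G(f)$ iff $\reach(R)\subseteq f$ by~\eqref{eq:adj}.

\emph{Completeness.} Equivalence relations are the relations closed under the $O(|X|^3)$ instances of reflexivity, symmetry and transitivity. Write such an instance as $B\Rightarrow u$, where $B$ is a set of at most two pairs. We claim that $e$ is uniformly complete iff
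\[
\reach(\{u\})\subseteq e(\reach(B))\quad\text{for every instance } B\Rightarrow u .
\]
Assume this condition, let $f$ be an equivalence relation, and let $B\subseteq G(f)$. Then $\reach(\{u\})\subseteq e(\reach(B))\subseteq f$, so $u\in G(f)$. Hence $G(f)$ is an equivalence relation. Conversely, take $f=e(\reach(B))$. Then $B\subseteq G(f)$, and completeness at $f$ gives $u\in G(f)$. This proves the claim, and the condition can be checked in polynomial time.

\emph{Membership in coNP.} Uniform soundness fails iff some $R$ satisfies $b^*(R)\subseteq e(R)$ and $\reach(R)\not\subseteq e(R)$. Stability fails iff some $R$ satisfies $b^*(R)\subseteq e(R)$ and $b^*e(R)\not\subseteq e(R)$. Both kinds of witness can be checked in polynomial time.

\emph{Hardness.} Let $\varphi$ be a propositional formula in conjunctive normal form with at least one variable. We may assume that it contains the clause $p\vee\neg p$ for every variable $p$. Let $X$ be the disjoint union of $\{0,1\}$, the literals and the clauses. Put $Z=\{(1,\gamma)\mid\gamma\text{ a clause}\}$. With $\ell$ ranging over literals and $\bar\ell$ denoting the complement of $\ell$, define
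\[
b^*(\{u\})=
\begin{cases}
\emptyset & \text{if $u$ is on the diagonal},\\
Z & \text{if $u=(0,\ell)$ or $u=(1,\ell)$},\\
Z\cup\{(1,\ell),(0,\bar\ell)\} & \text{if $u=(\gamma,\ell)$ and $\ell$ occurs in the clause $\gamma$},\\
X^2 & \text{otherwise.}
\end{cases}
\]
The pairs in $Z$ fall under the last case. So $\reach(\{u\})=X^2$ for every $u$ off the diagonal, and the simulations are $X^2$ and the subsets of the diagonal. By Lemma~\ref{lem:complete}.1, $e$ is uniformly complete. Stability and uniform soundness therefore coincide. They fail iff there is a relation $R$, not contained in the diagonal, such that
\begin{equation}\label{eq:witness}
b^*(R)\subseteq e(R)\neq X^2 .
\end{equation}
We show that such an $R$ exists iff $\varphi$ is satisfiable.

Given a satisfying assignment, let $R$ consist of the pairs $(1,\ell)$ for true $\ell$, the pairs $(0,\ell)$ for false $\ell$, and the pairs $(\gamma,\ell)$ for true $\ell$ occurring in $\gamma$. Then $e(R)$ has two classes. One consists of $1$, the true literals and the clauses. The other consists of $0$ and the false literals. So~\eqref{eq:witness} holds.

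Conversely, let $R$ be such a relation and write $\equiv$ for $e(R)$. No pair of $R$ falls under the last case, and some pair is off the diagonal. Hence $Z\subseteq e(R)$. Each clause $\gamma$ is thus equivalent to $1$, so it occurs in a pair of $R$ off the diagonal. That pair must be $(\gamma,\ell)$ with $\ell$ in $\gamma$, which gives $\ell\equiv1$ and $\bar\ell\equiv0$.

Applied to the clauses $p\vee\neg p$, this shows that one literal of each variable is equivalent to $1$ and the other to $0$. So every element of $X$ is equivalent to $0$ or to $1$, and $e(R)\neq X^2$ forces $0\not\equiv1$. Making true exactly the literals equivalent to $1$ therefore defines an assignment, and this assignment satisfies every clause.
\end{proof}

\end{document}
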